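\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Automorphisms of surfaces in characteristics two and three]
{Automorphism groups of surfaces of general type\\ in characteristics two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the automorphism group of a minimal surface of general type with bounded irregularity can grow in characteristics $2$ and $3$. The largest order for $K^2\le v$ is $\exp(v^{\theta+o(1)})$. In characteristic $3$ the number $3^\theta$ is the golden ratio, and in characteristic $2$ the number $2^\theta$ is the real root of $x^3=x^2+1$. The main step is a bound, with optimal exponent, for the Mordell-Weil rank of a form of the additive group of genus at least two.
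\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type over an algebraically closed field. Its automorphism group is finite, and the analogue of Hurwitz's problem asks how large it can be in terms of $K_S^2$. Over $\mathbb C$, Corti \cite{Corti} gave a polynomial bound and Xiao \cite{Xiao} the bound $42^2K_S^2$. In characteristic $p$ the Hurwitz bound for curves fails, but by Stichtenoth \cite{Stichtenoth} a bound of degree four in the genus survives.

Much less is known for surfaces in characteristic $p$. Zhong has recently studied fibred surfaces \cite{Zhong1} and surfaces with negative $c_2$ \cite{Zhong2}. The abstract of \cite{Ballico} announces a polynomial bound; the examples below show that such a bound needs an additional hypothesis. We find the order of growth for surfaces of bounded irregularity when $p=2$ or $p=3$. Put
\[
\begin{array}{llll}
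e=3, & \mu=1.4655\ldots, & \theta=0.5514\ldots & \text{if } p=2,\\
e=2, & \mu=1.6180\ldots, & \theta=0.4380\ldots & \text{if } p=3,
\end{array}
\]
where $\mu>1$ is defined by $\mu^e=\mu^{e-1}+1$ and $\theta=\log\mu/\log p$. Write $q(S)$ for the dimension of the Albanese variety. We prove the following.

\begin{enumerate}
\item There are unirational minimal surfaces of general type $S_n$ with $K_{S_n}^2<p^{n+1}$ and $\log|\Aut S_n|\gg\mu^n$ (theorem \ref{thm:lower}).

\item A large $p$-group acting on the fibres of a fibration consists of rational points of a form of $\Ga$. Its rank is $\ll_\epsilon(p_g+1)^{\theta+\epsilon}$, up to a factor linear in the genus of the base and polylogarithmic in the genus of the fibre (theorem \ref{thm:rank}).

\item Every $S$ satisfies $\log|\Aut S|\ll_\epsilon(1+q(S))(K_S^2)^{\theta+\epsilon}$. Hence, for each fixed $q_0\ge0$, the largest order of $\Aut S$ with $K_S^2\le v$ and $q(S)\le q_0$ is $\exp(v^{\theta+o(1)})$ (theorem \ref{thm:main}).
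\end{enumerate}

The closest earlier work is that of Voloch \cite{Voloch} and Abramovich and Voloch \cite{AV}, who found curves $x-ax^p=y^p$ over function fields with very many rational points. These curves have genus $(p-1)(p-2)/2$, so in our characteristics they do not give surfaces of general type. We use curves of higher genus, with points given by a subfamily of the minimal value set polynomials of Borges and Concei\c c\~ao \cite{BC}. The harder part is to show that no other curve does better. For this we present a form of $\Ga$ as the equalizer of a linear and a $p$-linear map, and compare the preimages of a flag under the two maps. Comparisons of this kind are familiar from the canonical filtration of a Dieudonn\'e module \cite{Oort}. We combine them with degree estimates at all Frobenius levels.

Two questions remain open. We do not know whether the factor $1+q(S)$ in (3) can be removed, so we do not determine the exponent when the irregularity is unrestricted. We also do not know the optimal exponent in (2) for forms whose invariant $j$ (lemma \ref{lem:presentation}) is a fixed integer greater than $e$.

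\section{Preliminaries and notation}

The ground field $k$ is algebraically closed of characteristic $p\in\{2,3\}$, and $e,\mu,\theta$ are as above. Note that $\mu-1=\mu^{1-e}$. Implied constants are absolute unless indicated otherwise. Automorphism groups are groups of $k$-points.

\subsection{Surfaces}\label{ss:surfaces}
Let $S$ be a minimal surface of general type. The group $\Aut S$ is the group of birational automorphisms, and it is finite \cite{ML}. By \cite{Ekedahl}, the system $|5K_S|$ embeds the canonical model $X$ as a surface of degree $D=25K_S^2$. In particular $p_g\le h^0(5K_S)\le D+2$. We recall that a reduced equidimensional projective variety of degree $d$ is cut out, as a set, by forms of degree $d$, namely by cones over it.

\subsection{Fibrations}\label{ss:fibrations}
Let $K\subset k(S)$ be a subfield of transcendence degree one over $k$ which is algebraically closed in $k(S)$. It defines a morphism $f\colon\tilde S\to B$ from a blow-up of $S$ to a smooth projective curve of genus $g\le q(S)$. The generic fibre $\Gamma$ is a regular, geometrically integral curve over $K$ (\cite{Badescu}, Cor.~7.3). Its arithmetic genus $\pi$ is at least $2$, because $K_{\tilde S}$ is big. We write $K^s\subset\bar K$ for the separable and algebraic closures. The curve $\Gamma_{K^s}$ is still regular, so by L\"uroth's theorem every rational map $\mathbb P^1_{K^s}\dashrightarrow\Gamma_{K^s}$ is constant.

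\subsection{Vector bundles}\label{ss:bundles}
Let $F$ be the absolute Frobenius of $B$. We need three standard facts.
\begin{enumerate}
\item[(a)] Every vector bundle has a complete flag of subbundles whose successive quotients have degrees $l_1,l_2,\dots$ with $l_{i+1}\le l_i+2g$.
\item[(b)] If $\cL$ is a line bundle, a subsheaf of rank $\rho$ of $F^m_*\cL$ has degree at most $\rho\,(p^{-m}\deg\cL+g)$.
\item[(c)] A globally generated bundle $\cV$ has $\deg\cV\ge0$ and $h^0(\cV)\le\deg\cV+\operatorname{rk}\cV$.
\end{enumerate}
For (a), choose line subbundles of maximal degree successively and apply Riemann-Roch in rank two, as in \cite{Atiyah}. For (b), take a line bundle $\mathcal M$ whose degree is the least integer greater than $p^{-m}\deg\cL$. By adjunction $\operatorname{Hom}(\mathcal M,F^m_*\cL)=0$, so every subsheaf $\cV$ has $\chi(\cV\otimes\mathcal M^{-1})\le0$. For (c), use a trivial subsheaf of full rank.

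\subsection{Finite groups}\label{ss:groups}
If a finite $\ell$-group has a maximal abelian normal subgroup of order $\ell^a$, then its order is at most $\ell^{a(a+1)/2}$ (Burnside). We also use a theorem of Moret\'o (\cite{Moreto}, Thm.~A), which depends on the classification of finite simple groups. It says that the number of primes dividing $|G|$ is bounded by a fixed polynomial in the largest number of primes dividing the order of an element of $G$.

\section{Surfaces with many automorphisms}

For $n>e$ put $Q=p^e$ and $c=p^{n-e}$. Consider the smooth affine surface
\[
Y_n\colon\quad u^p-u=s^cy-sy^Q .
\]
The equation is additive in $(u,y)$. So the solutions $(u,y)\in k[s]^2$ form a group, which acts faithfully on $Y_n$ by translation.

\begin{lem}\label{lem:sections}
This group has $\mathbb F_p$-dimension $\gg\mu^n$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of subsets of $\mathbb Z/n=\{0,\dots,n-1\}$ in which distinct elements have cyclic distance at least $e$. Choose $a_I\in k$ for $I\in\mathcal I$ with $a_{I+1}=a_I^p$. An orbit of length $l$ allows $p^l$ choices, so there are $p^{|\mathcal I|}$ choices in all. Put
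\[
x=\sum_{I\in\mathcal I}a_I\,s^{\sum_{i\in I}p^i}.
\]
Comparing the term of $x^p$ indexed by $I$ with the term of $x$ indexed by $I+1$ gives
\[
x^p-x=(s^{p^n}-s)\sum_{I\ni n-1}a_I^p\,s^{m_I},\qquad m_I=\sum_{i\in I,\ i\ne n-1}p^{i+1}.
\]
Each $m_I$ is divisible by $Q$. Hence $x^p-x=(s^{p^n}-s)y^Q$ for some $y\in k[s]$. With $u=x-\sum_{i=0}^{e-1}(s^cy)^{p^i}$ we obtain a solution $(u,y)$, and it determines $x$.

The number $t_l$ of subsets of an interval of length $l$ with all gaps at least $e$ satisfies $t_l=t_{l-1}+t_{l-e}$. Therefore $|\mathcal I|\ge t_{n-e+1}\gg\mu^n$.
\end{proof}

\begin{prop}\label{prop:gentype}
For large $n$, the surface $Y_n$ is birational to a unirational minimal surface of general type $S_n$ with $K_{S_n}^2\le(p-1)(p^n-1)$.
\end{prop}

\begin{proof}
After adjoining $s^{1/Q}$ and putting $u_1=u+\sum_{i=0}^{e-1}(s^{1/Q}y)^{p^i}$, the equation becomes $u_1^p-u_1=(s^c-s^{1/Q})y$. So $Y_n$ is irreducible and unirational.

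Write the equation as $M_0+M_1+M_2+M_3=0$, where
\[
M_0=u^p,\quad M_1=-u,\quad M_2=-s^cy,\quad M_3=sy^Q .
\]
Up to signs, the ratios of the $M_i$ define an isogeny of three-dimensional tori. Its degree is $(p-1)(p^n-1)$, which is prime to $p$. Thus $Y_n\cap\Gm^3$ is an \'etale Galois cover, of this degree, of the complement of four lines in $\mathbb P^2$. Let $\bar Y$ be the normalization of $\mathbb P^2$ in $k(Y_n)$. The ramification is tame, so $K_{\bar Y}$ is at most the pull-back of $K_{\mathbb P^2}$ plus the four lines, a divisor of class $\cO(1)$. This bounds the canonical volume by the degree of the cover.

To construct canonical forms we use interior points of the Newton polytope, in the usual way. Put $\eta=ds\wedge dy/(suy)$. From $du=y^Qds-s^cdy$ we get
\[
u\eta=\frac{ds}s\wedge\frac{dy}y,\qquad
s^cy\,\eta=\frac{du}u\wedge\frac{ds}s,\qquad
sy^Q\eta=\frac{du}u\wedge\frac{dy}y .
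\]
So each $M_i\eta$ has at most a simple pole along any prime divisor of a smooth projective model. Let $w$ be the valuation of such a divisor. Let $M$ be a monomial whose exponent is interior to the simplex spanned by the exponents of the $M_i$. If the $w(M_i)$ are not all equal, then $w(M)>\min_i w(M_i)$, and $M\eta$ is regular along the divisor. If they are all equal, then $w$ has a centre on the smooth surface $Y_n\cap\Gm^3$, and $M\eta$ is again regular.

The barycentric coordinates of $s^auy^l$ are
\[
\frac t{p-1},\qquad 1-\frac{pt}{p-1},\qquad\frac{Qa-l}{p^n-1},\qquad\frac{cl-a}{p^n-1},
\]
where $t$ is the sum of the last two. As $n\to\infty$ we have $t\to l/Q$. For $(a,l)=(1,1),(2,1),(1,2)$ and large $n$, all four are positive. Hence $s$ and $y$ are ratios of regular $2$-forms, and the surface is of general type.
\end{proof}

\begin{thm}\label{thm:lower}
For large $n$ we have $q(S_n)=0$, $K_{S_n}^2<p^{n+1}$ and $\log|\Aut S_n|\gg\mu^n$.
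\end{thm}

\begin{proof}
A unirational surface has trivial Albanese variety, and automorphisms of $Y_n$ act on the minimal model. Now apply lemma \ref{lem:sections} and proposition \ref{prop:gentype}.
\end{proof}

\section{Fibrations by forms of the additive group}\label{sec:forms}

We keep the notation of \ref{ss:fibrations}. The second part of the next lemma is a quantitative form of a theorem of Rosenlicht \cite{Rosenlicht}.

\begin{lem}\label{lem:curve}
Let $N$ be a finite group of $K$-automorphisms of $\Gamma$.
\begin{enumerate}
\item If $p\nmid|N|$, then $|N|\le84(\pi-1)$.
\item There is a constant $c_0\ge100$ with the following property. If $N$ is a $p$-group and $|N|>c_0\pi^4$, then the smooth locus $\Gamma^\circ$ is a torsor under a $K$-form $U$ of $\Ga$, and $N\subset U(K)$. The group $U$ is canonically attached to $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the map $\Gamma\to\Gamma/N$ is a tame cover of regular curves. The Hurwitz formula holds for arithmetic genera, with branch points counted by their degrees, and the classical argument applies.

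In (2), the group $N$ acts on the normalization of $\Gamma_{\bar K}$. It preserves the set of points above the singularities, which has at most $2\pi$ elements and is non-empty if the normalization has genus at most $1$. For $c_0$ large, genus $\ge2$ is excluded by \cite{Stichtenoth}. Genus $1$ is excluded because point stabilizers have order at most $24$. So the normalization is $\mathbb P^1$, and $N$ acts by translations $w\mapsto w+t$ in a suitable coordinate. The only point above a singularity is then $\infty$.

The curve $\Gamma_{\bar K}$ is Gorenstein, so its conductor is $2\pi\cdot\infty$. Hence $H^0(\Gamma_{\bar K},\omega^5)=R\,dw^5$ for a space of polynomials $R$ with
\begin{equation}\label{eq:R}
\bar K[w]_{\le8\pi-10}\subset R\subset\bar K[w]_{\le d},\qquad d=10\pi-10 .
\end{equation}
This space is stable under more than $d$ translations, hence under all of them. The entries of the resulting representation of $\Ga$ are polynomials of degree at most $d$ in $t$, and $t$ itself is a matrix coefficient. So $\Ga$ embeds in the space of endomorphisms of $H^0(\Gamma_{\bar K},\omega^5)$, with ideal generated in degree at most $d$.

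Since $|N|>d^2$, a polynomial of degree at most $d$ vanishes on this curve if and only if it vanishes on $N$. The elements of $N$ are $K$-rational, so the curve is defined over $K$. This is $U$. It acts on $\Gamma$ because $\omega^5$ is very ample. It is canonical because $U(\bar K)$ is the group of all translations of the affine line $\Gamma^\circ_{\bar K}$.
\end{proof}

Until the end of section \ref{sec:rank} we fix $N$ and $U$ as in (2), and put $r=\dim_{\mathbb F_p}N$. Forms of $\Ga$ were classified by Russell \cite{Russell}. We need a presentation which involves no choices.

\begin{lem}\label{lem:presentation}
The following are canonically attached to $U$: an integer $j\ge e$ with $p^j\le10\pi$, vector spaces $E_1$ and $E_0$ over $K$ of dimensions $j+1$ and $j$, an injective $p$-linear map $\alpha\colon E_1\to E_0$, and a surjective linear map $\beta\colon E_1\to E_0$, such that $U=\ker(\alpha-\beta)$. For every subspace $A\subsetneq E_0$ we have
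\begin{equation}\label{eq:dims}
\dim\alpha^{-1}A\le\dim A+1,\qquad\dim(\alpha^{-1}A\cap\beta^{-1}A)\le\dim A .
\end{equation}
\end{lem}

\begin{proof}
Let $t$ be an additive coordinate on $U_{\bar K}$, and let $W_i=\langle t,t^p,\dots,t^{p^i}\rangle$. These spaces do not depend on $t$. So they are Galois stable, and one which is defined over $K^s$ is defined over $K$.

Over $K^s$ we may identify $\Gamma^\circ$ with $U$. Dividing by the fifth power of an invariant differential shows that $R$ is defined over $K^s$, and so is its subspace of additive functions. At most one power of $p$ lies in the interval $(8\pi-10,10\pi-10]$. By \eqref{eq:R}, this subspace is therefore some $W_i$ with $p^i\le10\pi$. Let $j$ be minimal such that $W_j$ is defined over $K$. We have $j\ge1$, since $U\not\cong\Ga$.

Let $W$ be the $K$-form of $W_j$, and let $W'$ be its intersection with the span of the $p$-th powers of its elements. Put $E_1=W^\vee$ and $E_0=(W')^\vee$. The two inclusions of $W'$ give $\beta$ and $\alpha$. Over $\bar K$ they are
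\[
\beta(x_0,\dots,x_j)=(x_1,\dots,x_j),\qquad\alpha(x_0,\dots,x_j)=(x_0^p,\dots,x_{j-1}^p).
\]
Evaluation embeds $U$ in $E_1$ as $\ker(\alpha-\beta)$. A non-zero $K$-rational vector killed by $\alpha$ would have annihilator $W_{j-1}$, contradicting minimality.

The linearization of $\alpha$ has a one-dimensional kernel, which gives the first inequality in \eqref{eq:dims}. If the second failed, we would have $\alpha(\beta^{-1}A)\subset A$. Starting from $\ker\beta$, the formulas then show in turn that all the coordinate vectors lie in $A_{\bar K}$.

Finally, the projective closure of $U$ is a curve of degree $p^j$ spanning $\mathbb P^{j+1}$. If $j<e$, it is a conic, a plane cubic or a quartic in $\mathbb P^3$, and has arithmetic genus at most $1$. Its normalization over $K^s$ is $\Gamma_{K^s}$, so this contradicts $\pi\ge2$.
\end{proof}

\begin{lem}\label{lem:indep}
We have $r>j$, and $N$ spans $E_1$ over $K$. The $k$-span of $\beta(N)$ has dimension $r$.
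\end{lem}

\begin{proof}
We have $|N|>p^j$, and a non-zero element of $W$ has at most $p^j$ zeros. This proves the first two claims. Let $u_1,\dots,u_r$ be a basis of $N$. If $\sum c_i\beta(u_i)=0$ with $c_i\in k$, then $\alpha(\sum c_i^{1/p}u_i)=0$, so $\sum c_i^{1/p}u_i=0$. Thus the space of relations is stable under Frobenius, and is spanned by relations with $c_i\in\mathbb F_p$. These give $\sum c_iu_i=0$, so they are trivial.
\end{proof}

Next we extend the presentation over $B$, with control of the degree.

\begin{prop}\label{prop:model}
There is a vector bundle $\cE_1$ on $B$ with generic fibre $E_1$ such that $N\subset H^0(\cE_1)$ and $\alpha(\cE_1)\subset\cE_0:=\beta(\cE_1)$, and such that the line bundle $\cL=\ker(\beta\colon\cE_1\to\cE_0)$ satisfies
\[
\nu:=-\deg\cL\le p_g+1 .
\]
\end{prop}

\begin{proof}
We first construct a homomorphism $a\colon\Pic^0_{\Gamma/K}\to U$, as in the theory of generalized Jacobians. For $n\ge2\pi$ the map $\operatorname{Sym}^n\Gamma^\circ\to\Pic^n$ is smooth and surjective, and its fibres over $K^s$-points are open in projective spaces. Summation maps $\operatorname{Sym}^n\Gamma^\circ$ to the $n$-th multiple of the torsor $\Gamma^\circ$. By \ref{ss:fibrations} it is constant on these fibres. As $K^s$-points are dense in smooth schemes, it descends to a morphism $a_n$ on $\Pic^n$.

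The $a_n$ are compatible with addition. So $a(\mathcal M)=a_n(\mathcal M\otimes\mathcal M_0)-a_n(\mathcal M_0)$ is independent of $\mathcal M_0$ and defines a homomorphism over $K$. Summation is an isomorphism in each variable, so the differential
\[
da\colon H^1(\Gamma,\cO)\longrightarrow\operatorname{Lie}U=\ker\beta
\]
is non-zero.

Let $\hat\cO$ be the completed local ring at a point of $B$, with fraction field $\hat K$. Let $\Lambda\subset E_1\otimes\hat K$ be the $\hat\cO$-span of $U(\hat K)$. The linear injection $\alpha\colon E_1\to F_*E_0$ stays injective after completion, so $|\alpha x|\ge c_1|x|^p$ for some $c_1>0$. Since also $|\beta x|\le c_2|x|$, the set $U(\hat K)$ is bounded. It is Zariski dense in $U$, so $\Lambda$ is a lattice. Clearly $N\subset\Lambda$ and $\alpha\Lambda\subset\beta\Lambda$.

We claim that $da$ maps $H^1(\tilde S_{\hat\cO},\cO)$ into $\Lambda$. The stack of line bundles of degree $0$ on the curve $\tilde S_{\hat\cO}$ is algebraic and smooth over $\hat\cO$. Choose a smooth map to it from an affine scheme $Z$, with a point $z\in Z(\hat\cO)$ above the trivial bundle. Then $a$ gives a morphism $\psi\colon Z_{\hat K}\to E_1\otimes\hat K$ with $\psi(Z(\hat\cO))\subset\Lambda$. The special fibre of $Z$ is reduced and all its closed points lift. Therefore the coordinates of $\psi$ in a basis of $\Lambda$ are regular on $Z$. A class $\xi\in H^1(\tilde S_{\hat\cO},\cO)$ lifts to an $\hat\cO$-valued tangent vector at $z$, and the derivative of $\psi$ along it is $da(\xi)$. The claim follows.

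Now start with any vector bundle $\cE_1$ with generic fibre $E_1$. Outside finitely many points it contains $N$ and $da(R^1f_*\cO)$, and satisfies $\alpha\cE_1\subset\beta\cE_1$. At the remaining points replace it by $\Lambda$. We obtain a non-zero map $R^1f_*\cO\to\cL$. Its cokernel is torsion, so
\[
h^1(\cL)\le h^1(R^1f_*\cO)=p_g .
\]
Riemann-Roch gives $\nu\le p_g+1-g$.
\end{proof}

\section{The Mordell-Weil rank}\label{sec:rank}

We bound $r$ by following the ranks and degrees of the bundles which $N$ generates at successive Frobenius levels.

\subsection{Slopes}
Choose flags in $\cE_0$ and $\cE_1$ as in \ref{ss:bundles}(a), with successive degrees $l_i$ and $l_i'$. Let $A_i\subset E_0$ and $C_i\subset E_1$ be the generic fibres of their members of rank $i$. Put
\[
b_i=l_i+2g(j-i),\qquad a_i=l_i'-2g(i-1).
\]
Both sequences are non-increasing. We have $b_j\ge0$ because $\beta(N)$ spans $E_0$. Also put
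\[
\nu_0=\sum_{i=1}^jb_i-\sum_{i=1}^{j+1}a_i=\nu+2gj^2 .
\]
A line bundle has no non-zero map to one of smaller degree. So for $0\le i<j$,
\begin{equation}\label{eq:incl}
a_l>b_{i+1}\ \Longrightarrow\ C_l\subset\beta^{-1}A_i,\qquad
pa_l>b_{i+1}\ \Longrightarrow\ C_l\subset\alpha^{-1}A_i .
\end{equation}

\begin{lem}\label{lem:slopes}
We have $a_1\le b_1/p$, and $a_{i+1}\le b_i/p$ and $a_i\le b_i$ for $1\le i\le j$. Moreover
\begin{equation}\label{eq:nu}
\nu_0\ \ge\ \sum_{i=1}^eb_i-\sum_{i=1}^{e+1}a_i\ \ge\ \Bigl(1-\frac\mu p\Bigr)\Sigma_0,
\end{equation}
where $\Sigma_0=\sum_{i=1}^{e-1}(b_i-b_{i+1})\mu^{i-1}+b_e\mu^{e-1}\ge b_1$.
\end{lem}

\begin{proof}
By \eqref{eq:incl}, failure of the first three inequalities would give, respectively,
\[
C_1\subset\ker\alpha,\qquad C_{i+1}\subset\alpha^{-1}A_{i-1},\qquad C_i\subset\alpha^{-1}A_{i-1}\cap\beta^{-1}A_{i-1}.
\]
Each contradicts lemma \ref{lem:presentation}. The left inequality in \eqref{eq:nu} follows from $a_{i+1}\le b_i$. For the right one, use $a_1\le b_1/p$ and
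\[
a_{i+1}\le\mu^{i-e}\,b_i/p+(1-\mu^{i-e})\,b_{i+1}\qquad(1\le i\le e),
\]
where the last term is absent for $i=e$. Since $\mu^{1-e}=\mu-1$, we get the lower bound $(1-\mu/p)\bigl(b_1+\sum_{i=2}^e\mu^{i-1-e}b_i\bigr)$, which equals $(1-\mu/p)\Sigma_0$.
\end{proof}

\subsection{Frobenius levels}
For $m\ge0$ let $\cV_m\subset F^m_*\cE_0$ be the subsheaf generated by $\beta(N)$, and let $\cV'_m\subset F^m_*\cE_1$ be the one generated by $N$. Their generic fibres $V_m\subset E_0$ and $V'_m\subset E_1$ are the spans of $\beta(N)$ and $N$ over $K_m=K^{p^m}$. Since $\alpha=\beta$ on $N$, the map $\alpha$ identifies $\cV'_m$ with $\cV_{m+1}$. The map $\beta$ sends $\cV'_m$ onto $\cV_m$, with kernel contained in $F^m_*\cL$.

Let $\rho_m$ and $d_m$ be the rank and degree of $\cV_m$, and put $n_m=\rho_{m+1}-\rho_m\ge0$. For $A\subset E_0$ put $\rho_m(A)=\dim_{K_m}(V_m\cap A)$. From \ref{ss:bundles} and lemma \ref{lem:indep} we get
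\begin{align}
0\le p^md_m&\le\sum_{i=1}^jb_i\bigl(\rho_m(A_i)-\rho_m(A_{i-1})\bigr)+gp^m\rho_m,\label{eq:upper}\\
p^m(d_m-d_{m+1})&\ge(\nu-gp^m)\,n_m,\label{eq:drop}\\
r&\le d_m+\rho_m\le\rho_m\,(p^{-m}b_1+g+1).\label{eq:r}
\end{align}

Fix a real number $\lambda$ with $\mu<\lambda<p$ and an integer $M\ge0$. Put
\[
\mathbf n=\sum_{m=0}^M\lambda^{-m}n_m,\qquad\gamma=(g+1)j^2,\qquad\eta=\frac j{\mathbf n}+\frac{\gamma p^M}{b_1}.
\]
Our aim is a positive lower bound for $\eta$. So we assume that $\mathbf n$ and $b_1$ are positive and that $\eta\le1$. We write $x\lesssim y$ for $x\le y+O(\eta)$. For $K$-subspaces $A\subset E_0$ and $C\subset E_1$ define
\[
\delta(A)=\frac1{\mathbf n}\sum_{m=0}^M\lambda^{-m}\rho_m(A),\qquad
\delta'(C)=\frac1{\mathbf n}\sum_{m=0}^M\lambda^{-m}\dim_{K_m}(V'_m\cap C).
\]
These functions are increasing. They satisfy
\begin{align}
\delta'(C)+\delta'(C')&\le\delta'(C+C')+\delta'(C\cap C'),\label{eq:super}\\
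\delta'(\beta^{-1}A)&=\delta(A)+1,\label{eq:beta}\\
\mu\bigl(\delta(A')-\delta(A)\bigr)&\lesssim\delta'(\alpha^{-1}A')-\delta'(\alpha^{-1}A)\qquad(A\subset A').\label{eq:alpha}
\end{align}
The first two follow by summing the corresponding statements for each $m$. For the third, note that $\dim_{K_m}(V'_m\cap\alpha^{-1}A)=\rho_{m+1}(A)$. The numbers $x_m=\rho_m(A')-\rho_m(A)$ are non-negative and $x_0\le j$, so
\[
\sum_{m=0}^M\lambda^{-m}x_{m+1}\ge\lambda\sum_{m=0}^M\lambda^{-m}x_m-\lambda j .
\]

Put $\delta_i=\delta(A_i)$ and $\Omega=\delta(E_0)$. Taking $A=0$ and $A'=E_0$ in \eqref{eq:alpha} gives $\mu\Omega\lesssim\Omega+1$, that is,
\begin{equation}\label{eq:Omega}
\Omega\lesssim\mu^{e-1}.
\end{equation}
The next two lemmas estimate the quantity
\[
\Sigma=\sum_{i=1}^{e-1}(b_i-b_{i+1})\,\delta_i+b_e\Omega
\]
from opposite sides.

\begin{lem}\label{lem:below}
We have $\nu_0\le(1-\lambda/p)\Sigma+O(\eta b_1)$.
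\end{lem}

\begin{proof}
Let $\Delta=\mathbf n^{-1}\sum_{m=0}^M\lambda^{-m}p^md_m$. Since $b_i\le b_e$ for $i\ge e$, inequality \eqref{eq:upper} gives $\Delta\le\Sigma+gp^M\Omega$. Summing \eqref{eq:drop} with weights $\lambda^{-m}$ and using $d_{M+1}\ge0$ gives
\[
\nu-gp^M\le\Delta-\frac\lambda p\Bigl(\Delta-\frac{d_0}{\mathbf n}\Bigr).
\]
Now $d_0\le\deg\cE_0\le jb_1$, $\Omega=O(1)$ and $\nu_0-\nu\le2\gamma$. So all the error terms are $O(\eta b_1)$.
\end{proof}

\begin{lem}\label{lem:above}
We have $(1-\mu/p)\Sigma\le\nu_0+O(\eta b_1)$.
\end{lem}

\begin{proof}
Suppose that $A\supset A_1$ is a subspace with $\alpha^{-1}A_1\subset\beta^{-1}A$. By \eqref{eq:dims}, the space $\alpha^{-1}A_1\cap\beta^{-1}A_1$ has dimension at most one. Either it equals $\ker\beta$, or $\beta$ maps it injectively to $A_1$. So its value under $\delta'$ is at most $\max(1,\delta_1)$. Applying \eqref{eq:super} to $\alpha^{-1}A_1$ and $\beta^{-1}A_1$, and then \eqref{eq:beta} and \eqref{eq:alpha}, we find
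\[
\mu\delta_1+\delta_1+1\lesssim\delta(A)+1+\max(1,\delta_1).
\]
Consequently
\begin{equation}\label{eq:delta1}
\delta_1\lesssim\max\bigl(1,\delta(A)/\mu\bigr).
\end{equation}
The choice $A=E_0$ is always allowed, and by \eqref{eq:Omega} it gives $\delta_1\lesssim\mu^{e-2}$.

If $p=3$, we now have $\delta_1\lesssim1$ and $\Omega\lesssim\mu$. So $\Sigma\le\Sigma_0+O(\eta b_1)$, and \eqref{eq:nu} finishes the proof. For $p=2$ we have $j\ge3$, and there are two cases.

First suppose that $a_2>\max(b_2/2,b_3)$. By \eqref{eq:incl} and \eqref{eq:dims},
\[
\alpha^{-1}A_1=C_2=\alpha^{-1}A_2\cap\beta^{-1}A_2 .
\]
So \eqref{eq:delta1} applies with $A=A_2$ and gives $\mu\delta_1\lesssim\max(\mu,\delta_2)$. Applying \eqref{eq:super} to $\alpha^{-1}A_2$ and $\beta^{-1}A_2$ gives
\[
\mu(\delta_2-\delta_1)+\delta_2\lesssim\Omega\lesssim\mu^2 .
\]
Together these yield $(\mu+1)\delta_2\lesssim\mu^2+\max(\mu,\delta_2)$. Hence $\delta_2\lesssim\mu$, and then $\delta_1\lesssim1$. Again $\Sigma\le\Sigma_0+O(\eta b_1)$, and we conclude by \eqref{eq:nu}.

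Now suppose that $a_2\le\max(b_2/2,b_3)$. Here we improve the lower bound for $\nu_0$ instead. By lemma \ref{lem:slopes},
\[
\nu_0\ge\tfrac12b_1+b_2+\tfrac12b_3-a_2-a_3 .
\]
If $a_2\le b_2/2$, use $a_3\le\frac14b_2+\frac12b_3$ to get $\nu_0\ge\frac12b_1+\frac14b_2$. If $a_2\le b_3$, use $a_2\le\frac1{10}b_1+\frac45b_3$, $a_3\le\frac12b_2$ and $b_3\le b_2$. In either case
\[
\nu_0\ge\tfrac25b_1+\tfrac15b_2 .
\]
On the other hand $\delta_1\lesssim\mu$ and $\delta_2\le\Omega\lesssim\mu^2$, so
\[
\Sigma\le\mu b_1+(\mu^2-\mu)b_2+O(\eta b_1).
\]
Since $1.46<\mu<1.47$, we have $(1-\mu/2)\mu<\frac25$ and $(1-\mu/2)(\mu^2-\mu)<\frac15$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:rank}
Let $N$ be a $p$-group of $K$-automorphisms of $\Gamma$ of order $p^r>c_0\pi^4$. Then for every $\epsilon>0$,
\[
r\ll_\epsilon(g+1)(\log\pi)^3(p_g+1)^{\theta+\epsilon}.
\]
\end{thm}

\begin{proof}
Choose $\lambda\in(\mu,p)$ with $\log_p\lambda\le\theta+\epsilon$, and let constants depend on $\lambda$. Lemmas \ref{lem:below} and \ref{lem:above} give
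\[
\nu_0\le\frac{p-\lambda}{p-\mu}\,\nu_0+O(\eta b_1).
\]
By \eqref{eq:nu} we have $\nu_0\gg b_1$. So $\eta\ge\eta_0$ for some $\eta_0\in(0,1)$ depending only on $\lambda$.

Let $M\ge-1$ be the least integer with $\gamma p^{M+1}>\eta_0b_1/2$. If $M\ge0$, the second term of $\eta$ is at most $\eta_0/2$, and therefore $\mathbf n\le2j/\eta_0$. As $\rho_0=j$, we get $\rho_{M+1}\ll j\lambda^{M+1}$, and this also holds for $M=-1$. Now \eqref{eq:r} gives $r\ll\gamma j\lambda^{M+1}$. By proposition \ref{prop:model},
\begin{equation}\label{eq:b1}
b_1\ll\nu_0\le p_g+1+2\gamma .
\end{equation}
Hence $p^{M+1}\ll1+b_1/\gamma\ll p_g+1$. Since $j\ll\log\pi$, the theorem follows.
\end{proof}

\section{The full automorphism group}

It remains to show that fibrewise translations account for the size of $\Aut S$. Recall the canonical model $X$ and its degree $D=25K_S^2$ from \ref{ss:surfaces}.

\begin{prop}\label{prop:abelian}
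Let $H\subset\Aut S$ be abelian with $|H|>2D^8$. Then there is a non-constant $H$-invariant function $\phi$ which is a ratio of two sections of $\cO_X(2D^4)$.
\end{prop}

\begin{proof}
We first show that every orbit $Hx$ lies on a hypersurface of degree $D$ which does not contain $X$. Suppose not. Let $\tilde x\in H^0(5K_S)^\vee$ lift $x$, and let $R$ be the image of $k[H]$ in the endomorphisms of this space. The orbit spans the space and $R$ is commutative. So $a\mapsto a\tilde x$ identifies $R$ with $H^0(5K_S)^\vee$, and we may regard the affine cone $\hat X$ as a subset of $R$ containing $1$.

Let $\Phi$ be a form of degree $D$ vanishing on $X$, and let $y\in\hat X$. The form $a\mapsto\Phi(ay)$ vanishes on $H\tilde x$, hence on $\hat X$. Thus $\hat X$ is closed under multiplication. The units of $R$ lying in $\hat X$ are dense in $\hat X$, and they give infinitely many automorphisms of $X$. This is impossible.

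Now let $x$ have trivial stabilizer. Its orbit lies on a curve of degree at most $D^2$, so some component $C$ contains at least $|H|/D^2$ points of the orbit. Two distinct translates of $C$ meet in at most $D^4$ points. If there were $2D^2$ distinct translates, counting points of the orbit would give $|H|\ge2|H|-2D^8$. Hence $x$ lies on an $H$-stable curve of degree less than $2D^4$.

The sections of $\cO_X(2D^4)$ vanishing on this curve form a non-zero representation of $H$, which contains an eigenvector. As $x$ varies over a dense set, we obtain infinitely many pairwise non-proportional eigenvectors. Two of them have the same character, and we take their ratio.
\end{proof}

Let $K$ be the algebraic closure of $k(\phi)$ in $k(S)$. The moving part of the pencil defined by $\phi$ has degree at most $2D^5$ on $X$, and it is numerically $[K:k(\phi)]$ times a fibre of $f$. A general fibre maps birationally to its image in $X$, and an integral curve of degree $d$ has arithmetic genus at most $d^2$. Therefore
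\begin{equation}\label{eq:pencil}
[K:k(\phi)]\le2D^5,\qquad\pi\le4D^{10}.
\end{equation}
In particular, a subgroup of index at most $2D^5$ in $H$ acts trivially on $K$.

\begin{thm}\label{thm:main}
Let $S$ be a minimal surface of general type in characteristic $2$ or $3$. For every $\epsilon>0$,
\[
\log|\Aut S|\ll_\epsilon(1+q(S))\,(K_S^2)^{\theta+\epsilon}.
\]
Fix $q_0\ge0$, and let $a(v)$ be the largest order of $\Aut S$ with $K_S^2\le v$ and $q(S)\le q_0$. Then
\[
\lim_{v\to\infty}\frac{\log\log a(v)}{\log v}=\theta .
\]
\end{thm}

\begin{proof}
Put $G=\Aut S$. By proposition \ref{prop:abelian}, \eqref{eq:pencil} and lemma \ref{lem:curve}(1), an abelian subgroup of order prime to $p$ has order $\ll D^{15}$. By \ref{ss:groups}, the logarithm of the order of a Sylow $\ell$-subgroup is then $\ll(\log D)^2$ for each $\ell\ne p$. Also, every element order has $\ll\log D$ prime divisors. So by Moret\'o's theorem the number of primes dividing $|G|$ is bounded by a polynomial in $\log D$. It therefore suffices to bound a Sylow $p$-subgroup $P$.

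Let $H$ be a maximal abelian normal subgroup of $P$. If $|H|\le2D^5\cdot c_0(4D^{10})^4$, then $\log|P|\ll(\log D)^2$. Otherwise choose $\phi$ and $K$ as above. For $h\in P$ the function $h\phi$ is again $H$-invariant. If it were algebraically independent of $\phi$, we would have
\[
|H|\le[k(S):k(\phi,h\phi)]\le(2D^4)^2D,
\]
which is false. So $P$ preserves $K$. Let $N$ be the kernel of its action on $K$. By \eqref{eq:pencil} we have $|N|>c_0\pi^4$, so sections \ref{sec:forms} and \ref{sec:rank} apply.

We now bound $P$ in terms of $N$. By lemma \ref{lem:indep} there are $u_0,\dots,u_j\in N$ such that $\beta(u_1),\dots,\beta(u_j)$ is a basis of $E_0$ and some coordinate $z\in K$ of $\beta(u_0)$ in this basis is non-constant. By Cramer's rule $z$ is a ratio of sections of $\det\cE_0$, so $[K:k(z)]\le jb_1$.

The presentation in lemma \ref{lem:presentation} is canonical. So $P$ acts on it semilinearly, extending its action on $N$ by conjugation. The centralizer of $u_0,\dots,u_j$ in $P$ therefore fixes $z$. This centralizer has index at most $|N|^{j+1}$ in $P$, and its quotient by $N$ acts faithfully on $K$. Thus
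\[
|P|\le|N|^{j+2}\,jb_1 .
\]
We have $j\ll\log\pi\ll\log D$, $p_g\le D+2$ and $g\le q(S)$. The upper bound now follows from theorem \ref{thm:rank} and \eqref{eq:b1}.

For the lower bound on $a(v)$, choose $n$ with $p^{n+1}\le v<p^{n+2}$. Theorem \ref{thm:lower} gives $\log a(v)\gg\mu^n\gg v^\theta$.
\end{proof}

\begin{remark}
The limit is the same if $q_0$ is allowed to grow like $v^{o(1)}$. The fibrations $s\colon Y_n\to\mathbb A^1$ have fibres of bounded genus, and $p_g(S_n)\ll p^n$. So they also show that the exponent in theorem \ref{thm:rank} cannot be lowered.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} D.~Abramovich, J.~F.~Voloch, Lang's conjectures, fibered powers, and uniformity, New York J.~Math.~{\bf 2} (1996), 20--34.

\bibitem{Atiyah} M.~F.~Atiyah, Vector bundles over an elliptic curve, Proc.~London Math.~Soc.~(3) {\bf 7} (1957), 414--452.

\bibitem{Badescu} L.~B\u adescu, \emph{Algebraic Surfaces}, Universitext, Springer (2001).

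\bibitem{Ballico} E.~Ballico, On the automorphisms of surfaces of general type in positive characteristic, Rend.~Mat.~Acc.~Lincei (9) {\bf 4} (1993).

\bibitem{BC} H.~Borges, R.~Concei\c c\~ao, On the characterization of minimal value set polynomials, J.~Number Theory {\bf 133} (2013), 2021--2035.

\bibitem{Corti} A.~Corti, Polynomial bounds for the number of automorphisms of a surface of general type, Ann.~Sci.~\'Ecole Norm.~Sup.~(4) {\bf 24} (1991), 113--137.

\bibitem{Ekedahl} T.~Ekedahl, Canonical models of surfaces of general type in positive characteristic, Publ.~Math.~IH\'ES {\bf 67} (1988), 97--144.

\bibitem{ML} M.~Martin-Deschamps, R.~Lewin-M\'en\'egaux, Applications rationnelles s\'eparables dominantes sur une vari\'et\'e de type g\'en\'eral, Bull.~Soc.~Math.~France {\bf 106} (1978), 279--287.

\bibitem{Moreto} A.~Moret\'o, On the number of different prime divisors of element orders, Proc.~Amer.~Math.~Soc.~{\bf 134} (2006), 617--619.

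\bibitem{Oort} F.~Oort, A stratification of a moduli space of abelian varieties, in: \emph{Moduli of abelian varieties}, Progr.~Math.~{\bf 195}, Birkh\"auser (2001), 345--416.

\bibitem{Rosenlicht} M.~Rosenlicht, Automorphisms of function fields, Trans.~Amer.~Math.~Soc.~{\bf 79} (1955), 1--11.

\bibitem{Russell} P.~Russell, Forms of the affine line and its additive group, Pacific J.~Math.~{\bf 32} (1970), 527--539.

\bibitem{Stichtenoth} H.~Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, Arch.~Math.~{\bf 24} (1973), 527--544.

\bibitem{Voloch} J.~F.~Voloch, Curves that change genus can have arbitrarily many rational points, arXiv:alg-geom/9506009.

\bibitem{Xiao} G.~Xiao, Bound of automorphisms of surfaces of general type, I, Ann.~of Math.~{\bf 139} (1994), 51--77; II, J.~Algebraic Geom.~{\bf 4} (1995), 701--793.

\bibitem{Zhong1} X.~Zhong, Bound of automorphisms of fibred surfaces in positive characteristic, arXiv:2609.21485.

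\bibitem{Zhong2} X.~Zhong, Bounds on automorphism groups of surfaces of general type with negative $c_2$, arXiv:2609.21505.

\end{thebibliography}
\end{document}
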